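\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf Minimax eigenvalues of the $p$-Laplacian\\ and sphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound every minimax eigenvalue of the $p$-Laplacian, $N<p\le\infty$, from both sides by packing radii of the domain, in $\R^N$ and under nonnegative Ricci curvature. The constants are arbitrarily close to $1$ when $p/N$ is large, and the index of the eigenvalue is shifted only by a factor of order $N^2$. Sharp estimates were known for the first two eigenvalues. It follows that for $p\ge N^3$ the suitably normalized constant in the nonlinear Weyl law equals the optimal density of sphere packings in $\R^N$, up to a factor polynomial in $N$. The proof bounds the genus of the sublevel sets by Morse theory for an auxiliary function of finitely many variables.
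\end{abstract}

\section{Introduction and main results}

Little is known about the size of the higher eigenvalues of the $p$-Laplacian. Let $\Omega\subset\R^N$, $N\ge2$, be a nonempty bounded open set, let $1<p<\infty$, and consider the problem
\begin{equation}\label{1.1}
\left\{\begin{aligned}
-\Delta_p\,u&=\lambda\,|u|^{p-2}\,u&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Garc\'ia Azorero and Peral Alonso \cite{GP} and Friedlander \cite{F} showed that its minimax eigenvalues $\lambda_k(p)$ grow like $k^{p/N}$, and Friedlander conjectured a Weyl law
\begin{equation}\label{1.2}
\#\{k:\lambda_k(p)<\lambda\}\sim c(N,p)\,|\Omega|\,\lambda^{N/p}\quad\text{as }\lambda\to\infty.
\end{equation}
For Lipschitz domains this was proved by Mazurowski \cite{Ma} for the eigenvalues based on the cohomological index, and by Bobkov \cite{B} for those based on the cogenus. These proofs do not identify $c(N,p)$, and finding it for $p\ne2$ is an open problem (see \cite[Section 1]{B}).

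For large $p$ the eigenvalues are related to the packing radii
\[
r_k=\sup\,\{r>0:\Omega\text{ contains $k$ pairwise disjoint open balls of radius }r\}.
\]
Juutinen et al.\ \cite{JLM} proved that $\lambda_1(p)^{1/p}\to1/r_1$ as $p\to\infty$. Juutinen and Lindqvist \cite{JL} proved that $\lambda_2(p)^{1/p}\to1/r_2$, and that $\limsup\lambda_k(p)^{1/p}\le1/r_k$ for all $k$. Grosjean \cite{Gr} treated the first nonzero eigenvalue of a closed manifold, and Deidda et al.\ \cite{DBPT} treated graphs. Mitsuishi \cite{Mi} obtained all the packing radii as limits of other minimax values of the $p$-energy, and set their asymptotic law beside \eqref{1.2}. For $k\ge3$ the limit of $\lambda_k(p)^{1/p}$ need not be $1/r_k$, and relating it to the geometry of $\Omega$ has remained a problem (see \cite{BBT}). We show that the packing radii determine all the eigenvalues, with asymptotically sharp constants, once $k$ may be changed by a factor polynomial in $N$.

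We first recall how the eigenvalues are defined. Let $K$ be a symmetric subset of a normed space with $0\notin K$. Its genus $\gamma(K)$ is the least $m$ for which there is an odd continuous map $K\to S^{m-1}$. Its cogenus is the largest $m$ for which there is an odd continuous map $S^{m-1}\to K$. Its cohomological index \cite{FR} is the largest $m$ for which the $(m-1)$-st power of the Stiefel--Whitney class of the covering $K\to K/\mathbb Z_2$ is nonzero. Throughout, $\ind$ denotes any one of these three indices. Set
\[
R_p(u)=\frac{\norm[p]{\nabla u}}{\norm[p]{u}},\qquad
\Lambda_k(p)=\inf_{\ind(K)\ge k}\ \sup_{u\in K}R_p(u),
\]
where $K$ runs over the compact symmetric subsets of $W^{1,p}_0(\Omega)\setminus\{0\}$. The numbers $\lambda_k(p)=\Lambda_k(p)^p$ are eigenvalues of problem \eqref{1.1} (see \cite{DR,P,PAO}). We also allow $p=\infty$. Then $W^{1,\infty}_0(\Omega)$ is the space of Lipschitz functions that vanish outside $\Omega$, with the uniform topology.

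These definitions also make sense on a Riemannian manifold. Our first result is the following.

\begin{theorem}\label{T1}
Let $\Omega$ be a nonempty bounded open subset of $\R^N$, or of a complete connected Riemannian $N$-manifold with nonnegative Ricci curvature. Let $N<p\le\infty$ and $0<\varepsilon<1$, and put
\[
\kappa=21000\,N^2\log^2(24/\varepsilon).
\]
Then for all $k\ge1$,
\begin{equation}\label{1.3}
\frac{(1-\varepsilon)\,(1-N/p)}{r_{\lceil k/\kappa\rceil}}\ \le\ \Lambda_k(p)\ \le\ \frac{\big(e\,(1+p/N)\big)^{N/p}}{r_k}.
\end{equation}
The factors containing $p$ are read as $1$ when $p=\infty$.
\end{theorem}

Here $\Omega$ may be a closed manifold, in which case $r_1=\infty$. The upper bound is standard. For $k=1$ the lower bound is the known inradius estimate (see Poliquin \cite{Po} and Bozzola and Brasco \cite{BB}). The new part is the lower bound for large $k$.

The usual way to bound the genus of a sublevel set of $R_p$ is to evaluate functions at the centers of a covering of $\Omega$ by balls. This gives covering radii in place of packing radii. The two differ by a factor of up to $2$, and in high dimensions the corresponding numbers of balls differ exponentially. We instead record the balls on which a function is positive and those on which it is negative. This maps the sublevel set into a symmetric cone in a space of very large dimension. The genus of that cone is then estimated by the Morse indices of an auxiliary function.

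Our second result concerns the constant in \eqref{1.2}. Let $\Omega\subset\R^N$, let $\omega_N$ be the volume of the unit ball, and let $\delta_N$ be the optimal density of packings of $\R^N$ by congruent balls. Set
\[
w^-(p)=\liminf_{k\to\infty}\frac{\omega_N\,k}{|\Omega|\,\Lambda_k(p)^N},\qquad
w^+(p)=\limsup_{k\to\infty}\frac{\omega_N\,k}{|\Omega|\,\Lambda_k(p)^N}.
\]
Whenever \eqref{1.2} holds, $w^-(p)=w^+(p)=\omega_N\,c(N,p)$. For large $p$, test functions with disjoint supports bound these numbers from below by a packing density (compare \cite{B}). Coverings bound them from above by a covering density, which is at least $1$. Since $\delta_N\le2^{-(0.599+o(1))N}$ by Kabatiansky and Levenshtein \cite{KL} (see also \cite{Zu}), the two bounds are exponentially far apart. We show that the packing bound gives the true exponential order.

\begin{theorem}\label{T2}
Let $\Omega\subset\R^N$ be a nonempty bounded open set and let $C=3\cdot10^6$. For $N<p\le\infty$,
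\begin{equation}\label{1.4}
\big(e\,(1+p/N)\big)^{-N^2/p}\,\delta_N\le w^-(p)\le w^+(p)\le C\,(N\log N)^2\,(1-N/p)^{-N}\,\delta_N.
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] if $N^3\le p\le\infty$, then $\delta_N/4\le w^-(p)\le w^+(p)\le2C\,(N\log N)^2\,\delta_N$;
\item[(ii)] if $N\to\infty$ and $p/N\to\infty$, then $\big(w^\pm(p)/\delta_N\big)^{1/N}\to1$, uniformly in $\Omega$.
\end{enumerate}
\end{theorem}

Thus, in this range of $p$, finding the exponential order of the Weyl constant is equivalent to finding that of the densest sphere packing. The answer is the same for all three indices.

We do not obtain the exact value of $c(N,p)$ in a fixed dimension, and we have not tried to optimize the numerical constants. The factor $\kappa$ must grow at least linearly in $N$ (Remark \ref{R1}), and we do not know whether $N^2$ can be lowered to $N$. The conclusion of Theorem \ref{T2}(ii) is false for $2\le p\le N/3$ (Remark \ref{R2}).

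\section{An abstract genus estimate}

This section contains the finite dimensional estimate behind both theorems. We need only the following facts about the three indices (see \cite{FR,PAO}).

\begin{proposition}\label{P1}
For symmetric sets $K$ and $K'$ not containing $0$:
\begin{enumerate}
\item[$(i_1)$] if there is an odd continuous map $K\to K'$, then $\ind(K)\le\ind(K')$;
\item[$(i_2)$] $\ind(S^{m-1})=m$;
\item[$(i_3)$] $\ind(K)\le\gamma(K)$.
\end{enumerate}
\end{proposition}

Let $A=(a_{ij})$ be a symmetric $n\times n$ matrix with entries in $\{0,1\}$ and with $a_{ii}=1$ for all $i$. Call $I\subset\{1,\dots,n\}$ independent if $a_{ij}=0$ for all distinct $i,j\in I$, and let $\alpha$ be the largest size of an independent set. Let $D\ge1$ be an upper bound for the row sums of $A$. If $I$ is a maximal independent set, then each $j$ satisfies $a_{ij}=1$ for some $i\in I$. Hence
\begin{equation}\label{2.1}
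n\le\alpha D.
\end{equation}
Write $q(x)=\langle Ax,x\rangle$.

\begin{lemma}[Motzkin and Straus \cite{MS}]\label{L1}
If $y\in\R^n$ has nonnegative entries, then $q(y)\ge\norm[1]{y}^2/\alpha$.
\end{lemma}

\begin{proof}
Among the minimizers of $q$ on the simplex $\{y\ge0,\ \norm[1]{y}=1\}$, take one with smallest support. Suppose that $a_{ij}=1$ for two distinct indices $i,j$ in the support. Then $q(e_i-e_j)=0$, so $q$ is affine in the direction $e_i-e_j$. Moving along this line, we can shrink the support without increasing $q$, which is impossible. So the support is independent, and $q(y)=\norm[2]{y}^2\ge1/\alpha$.
\end{proof}

\begin{theorem}\label{T3}
The symmetric cone
\[
X=\{x\in\R^n\setminus\{0\}:x_i\,x_j\ge0\text{ whenever }a_{ij}=1\}
\]
satisfies $\gamma(X)\le21000\,\alpha\log^2(3D)$.
\end{theorem}

\begin{proof}
Let $L=\arsinh D$, so that $L\le\log(3D)$. Define
\[
s_i(x)=\sqrt{x_i^2+D^{-2}},\qquad h(x)=q\big(s(x)\big),\qquad
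\varphi(t)=\frac1L\int_0^t\arsinh(D\tau)\,d\tau,
\]
where $s=(s_1,\dots,s_n)$. Consider the smooth even function
\[
\Phi(x)=\sum_{i=1}^n\varphi(x_i)+\frac{h(x)^2}{8\alpha}-4\,q(x),\qquad x\in\R^n.
\]
We have $\varphi''(x_i)=1/(L\,s_i(x))$. Concavity of $\arsinh$ on $[0,\infty)$ gives $\arsinh(D|t|)\le L\max\{1,|t|\}$, so
\begin{equation}\label{2.2}
0\le\varphi(t)\le|t|+t^2.
\end{equation}
Let $|x|$ be the vector with entries $|x_i|$, and let $\mathbf 1=(1,\dots,1)$.

\medskip
\emph{Step 1: an odd map from $X$ into $\{\Phi\le0\}$.}
For $x\in X$ we have $q(x)=q(|x|)\ge\norm[2]{x}^2>0$. So $x\mapsto(\alpha/q(x))^{1/2}\,x$ is an odd continuous map from $X$ to $X_0=\{x\in X:q(x)=\alpha\}$.

Let $x\in X_0$. Then $\norm[2]{x}^2\le\alpha$, and $\norm[1]{x}\le\alpha$ by Lemma \ref{L1}. Hence $\sum_i\varphi(x_i)\le2\alpha$ by \eqref{2.2}. Entrywise, $s(x)\le|x|+D^{-1}\mathbf 1$ and $A\mathbf 1\le D\mathbf 1$. Together with \eqref{2.1}, this gives
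\[
h(x)\le q(|x|)+2\norm[1]{x}+\frac nD\le4\alpha.
\]
Therefore $\Phi(x)\le2\alpha+2\alpha-4\alpha=0$.

\medskip
\emph{Step 2: a compact sublevel set.}
Since $0<h(0)\le n/D\le\alpha$, we have $0<\Phi(0)\le\alpha/8$. By Sard's theorem there is a regular value $c\in(0,\Phi(0))$ of $\Phi$. The set $Y=\{\Phi\le c\}$ is symmetric, contains $X_0$, and does not contain $0$.

We have $|q(x)|\le h(x)$ and $\varphi\ge0$. So at every point of $Y$ the number $y=h(x)/\alpha$ satisfies $y^2/8-4y\le1/8$, and hence
\begin{equation}\label{2.3}
h(x)\le33\,\alpha\quad\forall x\in Y.
\end{equation}
Since $\norm[2]{x}^2\le h(x)$, the set $Y$ is a compact manifold with boundary.

\medskip
\emph{Step 3: the Hessian on $Y$.}
Fix $x\in Y$, and let $s_i'$ and $s_i''$ be the derivatives of $s_i$ with respect to $x_i$. Then $|s_i'|\le1$, $s_i''>0$, and
\[
\partial_i\partial_jh=2\,a_{ij}\,s_i'\,s_j'+2\,\delta_{ij}\,(As)_i\,s_i'',\qquad
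\Big(\frac{h^2}{8\alpha}\Big)''=\frac{\nabla h\otimes\nabla h}{4\alpha}+\frac{h}{4\alpha}\,h''.
\]
The rank one term and the diagonal term containing $s_i''$ are positive semidefinite. Dropping them, we get
\[
\Phi''(x)\ge\frac1L\,G^{-1}-E,\qquad G=\operatorname{diag}(s_i),\qquad
E_{ij}=a_{ij}\Big(8-\frac{h}{2\alpha}\,s_i'\,s_j'\Big),
\]
as quadratic forms. By \eqref{2.3}, $|E_{ij}|\le25\,a_{ij}$.

Put $T=L\,G^{1/2}E\,G^{1/2}$. Then $L\,G^{1/2}\,\Phi''(x)\,G^{1/2}\ge I-T$, and
\[
\operatorname{tr}T^2=L^2\sum_{i,j}E_{ij}^2\,s_i\,s_j\le625\,L^2\,h(x)\le20625\,L^2\alpha.
\]
So the symmetric matrix $T$ has at most $m:=\lfloor20625\,L^2\alpha\rfloor$ eigenvalues that are $\ge1$. It follows that $\Phi''(x)$ has at most $m$ nonpositive eigenvalues.

\medskip
\emph{Step 4: Morse theory.}
We claim that $\gamma(Y)\le m+1$. This is clear if $m\ge n$, so assume $m<n$. By Step 3 and compactness, the $(m+1)$-st smallest eigenvalue of $\Phi''$ has a positive minimum on $Y$.

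The quotient $\overline Y=Y/\mathbb Z_2$ is a compact manifold with boundary. Approximate $\Phi$ in $C^2(\overline Y)$ by a Morse function that agrees with $\Phi$ near $\partial\overline Y$ and is less than $c$ in the interior. If the approximation is close enough, all its critical points have Morse index at most $m$. Hence $\overline Y$ has the homotopy type of a CW complex of dimension at most $m$ (see \cite[Theorem 3.5]{Mil}).

By cellular approximation, the classifying map $\overline Y\to\R\mathrm P^\infty$ of the covering $Y\to\overline Y$ is homotopic to a map into $\R\mathrm P^m$. The covering is therefore a pullback of $S^m\to\R\mathrm P^m$. This gives an odd continuous map $Y\to S^m$ and proves the claim.

By Step 1 and $(i_1)$, we conclude that $\gamma(X)\le m+1\le21000\,\alpha\log^2(3D)$.
\end{proof}

\begin{remark}
Estimating the genus through Morse indices is classical in critical point theory (see Bahri and Lions \cite{BL}). Logarithmic bounds for the $\mathbb Z_2$-index of finite complexes have been studied recently. Zhang \cite{Zh} bounds the index by a product of logarithms of the numbers of vertices and maximal faces, answering a question of Frick et al.\ \cite{FHV}. To our knowledge, squared logarithmic bounds of the kind above were first obtained by Frick et al.\ \cite{FHM}, for triangulations of projective spaces. We use none of these results. What matters for us is that Theorem \ref{T3} is linear in $\alpha$ and does not involve $n$.
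\end{remark}

\section{Variational setting}

Let $M$ be the ambient manifold in Theorem \ref{T1}, possibly $\R^N$. We write $d$ for its distance, $|\cdot|$ for its volume, and $B(x,r)$ for its open balls. Let $N<p\le\infty$. Functions in $W^{1,p}_0(\Omega)$ are extended by zero. By Morrey's inequality they are continuous on $M$, and convergence in $W^{1,p}_0(\Omega)$ implies uniform convergence.

The curvature assumption enters only through the Bishop--Gromov comparison theorem (see \cite{Ch}). Let $J(t,\theta)\,dt\,d\theta$ be the volume element in polar coordinates about a point $x$. The theorem says that $J(t,\theta)/t^{N-1}$ is nonincreasing in $t$ up to the cut locus, and that
\begin{equation}\label{3.1}
t\mapsto|B(x,t)|/t^N\quad\text{is nonincreasing on }(0,\infty).
\end{equation}

\begin{lemma}\label{L2}
If $B(x,r)\subset\Omega$ and $u=(r-d(\cdot,x))^+$, then $R_p(u)\le\big(e\,(1+p/N)\big)^{N/p}/r$.
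\end{lemma}

\begin{proof}
This is clear for $p=\infty$. For $p<\infty$ we have $\norm[p]{\nabla u}^p=|B(x,r)|$. By \eqref{3.1},
\begin{align*}
\norm[p]{u}^p&=\int_0^rp\,(r-t)^{p-1}\,|B(x,t)|\,dt\\
&\ge|B(x,r)|\int_0^rp\,(r-t)^{p-1}\Big(\frac tr\Big)^Ndt
=\frac{|B(x,r)|\,r^p\,N!}{(p+1)\cdots(p+N)}.
\end{align*}
The result follows since $N!\ge(N/e)^N$.
\end{proof}

The next lemma is a form of the inradius estimate. In $\R^N$ it follows from Avkhadiev's Hardy inequality \cite{A}, and we use the same kind of decomposition into cells.

\begin{lemma}\label{L3}
Let $u\in W^{1,p}_0(\Omega)\setminus\{0\}$ and $\rho>0$ satisfy $\rho\,R_p(u)<1-N/p$. Then $u$ has no zero in some ball $B(x,\rho)$.
\end{lemma}

\begin{proof}
Suppose that every ball of radius $\rho$ contains a zero of $u$. If $p=\infty$, then $\norm[\infty]{u}\le\rho\norm[\infty]{\nabla u}$, contrary to the assumption. So let $p<\infty$.

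Choose zeros $y_1,\dots,y_l$ of $u$ such that the balls $B(y_i,\rho)$ cover $\overline\Omega$. Let $V_i$ be the set of $x\in B(y_i,\rho)$ for which $i$ is the least index minimizing $d(x,y_i)$. The sets $V_i$ are disjoint and cover $\overline\Omega$. By the triangle inequality, $V_i$ contains every minimizing geodesic from $y_i$ to one of its points. So, up to a null set, $V_i$ is given in polar coordinates about $y_i$ by $0<t<t_0(\theta)$, where $t_0(\theta)$ exceeds neither $\rho$ nor the cut distance.

Let $v$ be smooth, and put $f(t)=v(\exp_{y_i}t\theta)-v(y_i)$. By H\"older's inequality,
\[
|f(t)|^p\le b\,t^{p-N}\int_0^t|f'(\tau)|^p\,\tau^{N-1}\,d\tau,\qquad b=\Big(\frac{p-1}{p-N}\Big)^{p-1}.
\]
For $\tau\le t<t_0(\theta)$ we have $J(t,\theta)\,\tau^{N-1}\le J(\tau,\theta)\,t^{N-1}$. Hence
\[
|f(t)|^p\,J(t,\theta)\le b\,t^{p-1}\int_0^{t_0(\theta)}|f'(\tau)|^p\,J(\tau,\theta)\,d\tau.
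\]
Integrate in $t$ and $\theta$, and use $b/p\le(1-N/p)^{-p}$. This gives
\[
\int_{V_i}|v-v(y_i)|^p\le\Big(\frac{\rho}{1-N/p}\Big)^p\int_{V_i}|\nabla v|^p.
\]
By density the inequality holds for $v=u$. Since $u(y_i)=0$, summing over $i$ gives $\rho\,R_p(u)\ge1-N/p$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The plan is to map a sublevel set of $R_p$ into a cone to which Theorem \ref{T3} applies. For $r>0$, let $P(r)$ be the largest number of pairwise disjoint open balls of radius $r$ in $\Omega$.

\begin{lemma}\label{L4}
Let $\Lambda,\rho>0$ satisfy $\rho\Lambda<1-N/p$, and let $K\subset W^{1,p}_0(\Omega)\setminus\{0\}$ be a symmetric set on which $R_p\le\Lambda$. Then
\[
\gamma(K)\le\kappa\,P\big((1-\varepsilon)\rho\big).
\]
\end{lemma}

\begin{proof}
We may assume that $K\ne\emptyset$. Put $\eta=\varepsilon\rho$ and $\sigma=(1-\varepsilon)\rho$, and let
\[
\Omega_\rho=\{x:B(x,\rho)\subset\Omega\}.
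\]
A ball on which some $u\in K$ has no zero lies in $\Omega$, so $\Omega_\rho\ne\emptyset$ by Lemma \ref{L3}. Let $\{z_1,\dots,z_n\}$ be a maximal subset of $\Omega_\rho$ with mutual distances at least $\eta$. It is finite because $\Omega$ is bounded. Let $Q_i$ be the closed ball with center $z_i$ and radius $\sigma$. Set
\[
a_{ij}=\begin{cases}1,&d(z_i,z_j)\le2\sigma\\ 0,&d(z_i,z_j)>2\sigma.\end{cases}
\]

We first estimate $\alpha$ and $D$ for this matrix. If $I$ is independent, then the balls $B(z_i,\sigma)$, $i\in I$, are disjoint and lie in $\Omega$. So
\begin{equation}\label{4.1}
\alpha\le P(\sigma).
\end{equation}
Now fix $i$. The balls $B(z_j,\eta/2)$ with $a_{ij}=1$ are disjoint, and
\[
B(z_j,\eta/2)\subset B(z_i,2\sigma+\eta/2)\subset B(z_j,4\sigma+\eta/2).
\]
By \eqref{3.1}, each of them has volume at least $(1+8\sigma/\eta)^{-N}\,|B(z_i,2\sigma+\eta/2)|$. Hence the row sums are at most $(1+8\sigma/\eta)^N\le(8/\varepsilon)^N=:D$, and
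\begin{equation}\label{4.2}
\log(3D)\le N\log(24/\varepsilon).
\end{equation}

Next we define $\mu:K\to\R^n$ by
\[
\mu_i(u)=\min_{Q_i}u^+-\min_{Q_i}u^-,\qquad u^\pm=\max\{\pm u,0\}.
\]
This map is odd and continuous. Moreover, $\mu_i(u)>0$ exactly when $u>0$ on $Q_i$, and $\mu_i(u)<0$ exactly when $u<0$ on $Q_i$.

We check that $\mu(K)\subset X$. Let $u\in K$. If $a_{ij}=1$, then the midpoint of a minimizing geodesic from $z_i$ to $z_j$ lies in $Q_i\cap Q_j$, so $\mu_i(u)\,\mu_j(u)\ge0$. By Lemma \ref{L3}, $u$ has no zero in some ball $B(x,\rho)$. Then $x\in\Omega_\rho$, so $d(x,z_i)<\eta$ for some $i$, and $Q_i\subset B(x,\rho)$. Since $Q_i$ is compact and connected, $\mu_i(u)\ne0$.

Thus $\gamma(K)\le\gamma(X)$ by $(i_1)$. The lemma follows from Theorem \ref{T3}, \eqref{4.1} and \eqref{4.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For the upper bound, let $r<r_k$ and take $k$ disjoint balls of radius $r$ in $\Omega$. Let $u_1,\dots,u_k$ be the corresponding functions from Lemma \ref{L2}. The unit sphere of their span has index $k$ by $(i_1)$ and $(i_2)$. Since the balls are disjoint, $R_p\le\max_iR_p(u_i)$ on this sphere. Now apply Lemma \ref{L2} and let $r\nearrow r_k$.

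For the lower bound, let $j=\lceil k/\kappa\rceil$. We may assume that $r_j<\infty$. If the bound fails, we can choose $\Lambda$ and $\rho$ with
\[
\Lambda_k(p)<\Lambda,\qquad\frac{r_j}{1-\varepsilon}<\rho<\frac{1-N/p}{\Lambda}.
\]
There is a compact symmetric set $K$ with $\ind(K)\ge k$ on which $R_p\le\Lambda$. Since $(1-\varepsilon)\rho>r_j$, we have $P((1-\varepsilon)\rho)\le j-1$. By $(i_3)$ and Lemma \ref{L4},
\[
k\le\gamma(K)\le\kappa\,(j-1)<k,
\]
which is impossible.
\end{proof}

\begin{remark}\label{R1}
Let $\Omega$ be the unit ball of $\R^N$ and let $p=\infty$. We show that the lower bound in \eqref{1.3} requires $\kappa\ge(N+1)/2$ when $\varepsilon<0.07$.

Put $g(x)=(1/2-|x|)^+$. To the point $(\sqrt{1-t^2}\,\theta,t)\in S^N$, where $\theta\in S^{N-1}$ and $0\le t\le1$, assign the function
\[
g\big(x-\min\{1,2-2t\}\,\theta/2\big)-(1-2t)^+\,g(x+\theta/2).
\]
This is independent of $\theta$ at $t=1$ and odd in $\theta$ at $t=0$. So it extends to an odd continuous map on $S^N$, and $R_\infty=2$ on its image. Hence $\Lambda_{N+1}(\infty)\le2$ (see \cite{B} for finite $p$).

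On the other hand, $r_3=2\sqrt3-3$, so $(1-\varepsilon)/r_3>2$. The lower bound for $k=N+1$ therefore forces $\lceil(N+1)/\kappa\rceil\le2$.
\end{remark}

\section{Proof of Theorem \ref{T2}}

In this section $\Omega\subset\R^N$. The following asymptotic formula is well known, and we include its proof because $\partial\Omega$ is arbitrary.

\begin{lemma}\label{L5}
We have $k\,\omega_N\,r_k^N\to\delta_N\,|\Omega|$ as $k\to\infty$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{5.1}
P(r)\,\omega_N\,r^N\to\delta_N\,|\Omega|\quad\text{as }r\to0.
\end{equation}
For a cube this is one of the equivalent definitions of $\delta_N$. In general, given $\tau>0$, choose a finite union $U\subset\Omega$ of nonoverlapping closed cubes with $|\Omega\setminus U|<\tau$. Packing each cube separately shows that the lower limit in \eqref{5.1} is at least $\delta_N|U|$.

Conversely, a ball of radius $r$ in $\Omega$ lies in one of the cubes, or lies in $\Omega\setminus U$, or meets the boundary of a cube. Disjoint balls of the last kind have total volume $O(r)$. So the upper limit is at most $\delta_N|U|+\tau$. Letting $\tau\to0$ proves \eqref{5.1}.

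Finally, $r_k\to0$, and $P((1+t)\,r_k)<k\le P((1-t)\,r_k)$ for $0<t<1$. Apply \eqref{5.1} and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound in \eqref{1.3} gives
\[
\frac{\omega_N\,k}{|\Omega|\,\Lambda_k(p)^N}\ge\big(e\,(1+p/N)\big)^{-N^2/p}\;\frac{k\,\omega_N\,r_k^N}{|\Omega|}.
\]
By Lemma \ref{L5}, this yields the first inequality in \eqref{1.4}.

Next take $\varepsilon=1/(N+1)$ and $j=\lceil k/\kappa\rceil$. Then $(1-\varepsilon)^{-N}<e$ and $k\le\kappa j$. So the lower bound in \eqref{1.3} gives
\[
\frac{\omega_N\,k}{|\Omega|\,\Lambda_k(p)^N}\le e\,\kappa\,(1-N/p)^{-N}\;\frac{j\,\omega_N\,r_j^N}{|\Omega|}.
\]
Since $24\,(N+1)\le N^7$ for $N\ge2$,
\[
e\,\kappa\le21000\cdot49\,e\,(N\log N)^2\le C\,(N\log N)^2.
\]
Letting $k\to\infty$ and using Lemma \ref{L5} again, we obtain the last inequality in \eqref{1.4}.

To prove (i), let $p\ge N^3$. By Bernoulli's inequality, $(1-N/p)^N\ge1-1/N\ge1/2$. Since $(1+\log(1+t))/t$ decreases in $t>0$,
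\[
\frac{N^2}{p}\Big(1+\log\Big(1+\frac pN\Big)\Big)\le\frac{1+\log(1+N^2)}{N}\le\frac{1+\log5}{2}<\log4.
\]
So (i) follows from \eqref{1.4}.

To prove (ii), divide \eqref{1.4} by $\delta_N$ and take $N$-th roots. Both bounds tend to $1$ as $N\to\infty$ and $p/N\to\infty$.
\end{proof}

\begin{remark}\label{R2}
Let $2\le p<\infty$. The map $u\mapsto v=|u|^{p/2-1}u$ is odd and continuous from $W^{1,p}_0(\Omega)$ to $W^{1,2}_0(\Omega)$, and $R_2(v)\le(p/2)\,R_p(u)$ by H\"older's inequality. So $\Lambda_k(2)\le(p/2)\,\Lambda_k(p)$. The classical Weyl law and the bound $\omega_N\le(2\pi e/N)^{N/2}$ give
\[
w^+(p)\le\Big(\frac p2\Big)^N\frac{\omega_N^2}{(2\pi)^N}\le\Big(\frac{e\,p}{2N}\Big)^N.
\]
Since $\delta_N\ge2^{-N}$, it follows that $\big(w^+(p)/\delta_N\big)^{1/N}\le e/3<1$ for $2\le p\le N/3$. Thus the Weyl constant can have the exponential order of the packing density only when $p$ is at least of order $N$.
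\end{remark}

\end{document}
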